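\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}

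\title[Positive affine morphisms]{Positive affine morphisms and the weights of the principal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Ghosh and Gupta identified the affine morphisms at zero level of a finite index subfactor with its fusion algebra, as a $*$-algebra.
When the weights of the principal graph are bounded, we show that this is an isomorphism of \emph{ordered} $*$-algebras, for a cone defined by the fusion rules alone.
The fusion rules then determine the Hilbert affine modules generated in weight zero, and the universal $C^*$-algebra.
The proof rests on a classification: the weights are bounded if and only if the bimodule category is Morita equivalent to a group extension of a fusion category.
We also prove that property (T) depends only on the weighted principal graph whenever the weights grow subexponentially, which answers a question of Popa for all such graphs.
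\end{abstract}

\maketitle

\section{Introduction}

The standard invariant of a finite index subfactor $N\subset M$ behaves in many respects like a discrete group. The role of the unitary representations is played by the Hilbert modules over the affine category $AP$ of its planar algebra $P$, which go back to Jones \cite{Jon} and Jones--Reznikoff \cite{JR}.
Das, Ghosh and Gupta proved in \cite[Theorem 3.1]{DGG1} that the algebra $AP_{0,0}$ of affine morphisms at zero level is $*$-isomorphic to the fusion algebra of the subfactor. In \cite{DGG2} they went on to identify affine modules with the Drinfeld center in finite depth.

In infinite depth, the $*$-algebra $AP_{0,0}$ is not enough to describe the modules with weight zero.
It carries a positive cone, generated by the elements $v^*v$ where $v$ goes from level zero to an arbitrary level, and a representation extends to a Hilbert affine module exactly when it is positive on this cone.
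Ghosh and C.~Jones \cite{GJ} showed that these are the admissible representations of Popa and Vaes \cite{PV}; see also Neshveyev and Yamashita \cite{NY1}.
They define the universal $C^*$-algebra of the subfactor, and through it property (T) and the Haagerup property.
The definition of the cone involves the $6j$-symbols, and Popa and Vaes expect that in general the universal $C^*$-algebra cannot be recovered from the fusion rules and the dimension function \cite[Section 10]{PV}.
It is known that it can be recovered for groups and in the amenable case \cite[Proposition 5.3]{PV}.
An older question in the same direction is due to Popa \cite[Section 9]{Pop}:

\smallskip
\noindent\emph{Does property (T) of a standard invariant depend only on its weighted principal graph?}
\smallskip

We describe the cone in terms of the fusion rules for every subfactor whose principal graph has bounded weights.
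This class contains the finite depth subfactors, the diagonal subfactors and the Bisch--Haagerup subfactors \cite{BH}, and so the property (T) examples of \cite{BP}.
We also answer Popa's question positively for all graphs whose weights grow subexponentially. No assumption is made on the growth of the graph itself.
For exponentially growing weights, we leave the question open.

The paper is arranged as follows.

Section \ref{prelim} fixes notation and collects the known facts on $Q$-systems and affine categories that we use.

Section \ref{mt} contains the main result, Theorem \ref{main}. For bounded weights, it says that the positive affine morphisms at zero level are exactly the coefficientwise limits of sums of squares with a bounded number of terms.
The proof has three parts.
We first describe how irreducible bimodules behave at infinity, which gives one inclusion for every subfactor.
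We then show that bounded weights force the category to be a group extension of a fusion category, up to Morita equivalence (Theorem \ref{structure}).
The other inclusion is deduced from this.
Theorem \ref{structure} is a categorical counterpart of the theorems of Isaacs--Passman \cite{IP} on groups with representations of bounded degree, of P.~M.~Neumann \cite{PN} on the commuting probability, and of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BL} on uniformly commensurated subgroups.
The closest quantum result we know is that of Krajczok and So\l tan \cite{KS}, that compact quantum groups of bounded degree are of Kac type.
Our use of a random walk is modelled on stationary random subgroups, as in \cite{FG}.

In Section \ref{modules} we draw the consequences for affine modules. We also show that the fusion rules and dimensions still determine the admissible representations after group extensions and increasing unions, where the weights need not be bounded.

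Section \ref{propT} treats Popa's question (Theorem \ref{T}).
The additional ingredient is that the inverse square of the dimension function is always a completely positive multiplier.
It follows that a standard invariant with property (T) either comes from a Kazhdan group and a fusion category, or has exponentially growing weights.
We close with the questions that remain.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
\begin{enumerate}
\item Throughout, $\cC$ is a rigid $C^*$-$2$-category with finitely many objects, closed under direct sums and summands. We call its $1$-morphisms \emph{bimodules}. We assume that the units $1_i$ are simple, that any two objects are joined by a nonzero bimodule, and that there are countably many classes of simple bimodules. The composite of $x:i\to j$ and $y:j\to k$ is $yx$. The bimodules $i\to i$ form a rigid $C^*$-tensor category $\cC(i)$, and a \emph{tensor category} will mean a $\cC$ with one object.

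\item $\Irr(i,j)$ is the set of classes of simple bimodules $i\to j$. The multiplicity of a simple $x$ in $y$ is $N_y^x$, and $x\prec y$ means $N^x_y>0$. We write $d(y)$ for the statistical dimension and $\ell(y)=\sum_x N^x_y$ for the length, so that $\ell(y)\le d(y)$. The classes of invertible bimodules $j\to j$ form a group $\Pic(j)$. It acts on $\Irr(i,j)$ from the left. The stabilizer of $y$ consists of summands of $y\bar y$, so it has at most $d(y)^2$ elements.

\item Strings are bent using standard solutions $R_x:1\to\bar xx$ and $\bar R_x:1\to x\bar x$ of the conjugate equations. The spherical trace $\Tr$ gives inner products $\langle f,g\rangle=\Tr(g^*f)$, for which bending is unitary. If $s$ runs over the simple bimodules, and $b,b'$ over orthonormal bases of $\Hom(s,x)$ and $\Hom(s,y)$, then
\begin{equation}\label{onb}
\text{the morphisms } d(s)^{1/2}\,b'b^* \text{ form an orthonormal basis of } \Hom(x,y).
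\end{equation}

\item The \emph{fusion algebra} $\cF=\cF(\cC)$ has the simple bimodules as a basis. The product is given by the fusion rules, and is zero for bimodules which cannot be composed. The involution is $x^*=\bar x$.

\item A finite index subfactor $N\subset M$ gives a $\cC$ with two objects $\pm$, generated by $X={}_NL^2(M)_M:-\to+$. Its \emph{weighted principal graph} has the simple bimodules with target $+$ as vertices. The edges record multiplication by $X$ on the right, the root is $1_+$, and the weights are the values of $d$.

\item A \emph{grading} of a tensor category $\cG$ by a group $\Lambda$ is a map $\deg$ from its simple objects to $\Lambda$ such that $\deg z=\deg x\,\deg y$ whenever $z\prec xy$. The simple objects of neutral degree span a subcategory $\cG_e$. If $\deg$ is onto, $\cG$ is a \emph{$\Lambda$-extension}, or \emph{group extension}, of $\cG_e$. When $\cG_e$ is a fusion category, each degree contains only finitely many simple objects.
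\end{enumerate}

\subsection{$Q$-systems}
Let $\hC$ be the $2$-category whose objects are the irreducible $Q$-systems in the categories $\cC(i)$, and whose $1$-morphisms are the bimodules between them; see \cite{BKLR,CHJP}.
It is a rigid $C^*$-$2$-category with simple units, and it contains $\cC$ as a full subcategory. The tensor categories $\hC(l)$ are those \emph{Morita equivalent} to $\cC(i)$.
We use the notation above in $\hC$ as well, and we need two facts.

\begin{itemize}
\item[(Q1)] (\cite[Chapter 4]{BKLR}.) Let $w:i\to k$ be simple in $\cC$. Let $a$ be a self-conjugate sum of isotypic components of the $Q$-system $\bar ww$ which contains $1_i$ and is closed under multiplication. Then $a$ is an irreducible $Q$-system, that is, an object $l$ of $\hC$. Moreover $w\cong gy$, where $g:l\to k$ is simple and $y:i\to l$ is the canonical simple bimodule of $l$, which satisfies $\bar yy\cong a$. This is the correspondence between sub-$Q$-systems and intermediate subfactors.

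\item[(Q2)] (Izumi--Kosaki \cite{IK}.) A given $a\in\cC(i)$ carries only finitely many structures of an irreducible $Q$-system, up to unitary equivalence.
\end{itemize}

Fact (Q2) is an instance of the rigidity of separable algebras. Their second Hochschild cohomology vanishes, so each has an open orbit in the variety of associative multiplications on $a$, and there are finitely many open orbits. Isomorphic irreducible $Q$-systems are unitarily equivalent \cite[Section 2]{NY3}.
In particular, only countably many pairs $(l,y)$ occur in (Q1).

\begin{rem}\label{bdd}
If $d$ is bounded on $\Irr(k,l)$ for one pair of objects of $\hC$, then it is bounded on $\Irr(k',l')$ for every pair. Indeed, after fixing simple bimodules $m:l\to l'$ and $m':k'\to k$, every element of $\Irr(k',l')$ is a summand of some $mxm'$ with $x\in\Irr(k,l)$. In this case we say that $\cC$ has \emph{bounded weights}.
\end{rem}

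\subsection{The affine category and its positive cone}
For bimodules $\alpha:i\to i$ and $\beta:j\to j$ in $\hC$, put
\[
A(\alpha,\beta)=\bigoplus_{x\in\Irr(i,j)}\Hom(x\alpha,\beta x).
\]
The \emph{support} of an element is the set of $x$ at which it has a nonzero component.
For arbitrary $x$, a morphism $f\in\Hom(x\alpha,\beta x)$ defines the element $[f]=\sum_V(1_\beta\ot V^*)f(V\ot1_\alpha)$, where the isometries $V$ decompose $x$ into simple summands.
For $g\in\Hom(y\beta,\gamma y)$, one sets
\[
[g][f]=[(g\ot1_x)(1_y\ot f)],\qquad [f]^*=[f^\#],\qquad
f^\#=(R_x^*\ot1_{\alpha\bar x})(1_{\bar x}\ot f^*\ot1_{\bar x})(1_{\bar x\beta}\ot\bar R_x).
\]
This defines the affine, or tube, $*$-category; see \cite[Section 3]{GJ}, and \cite{NY2} for several objects.
For a subfactor, $AP$ is its full subcategory on the bimodules $(X\bar X)^k$ and $(\bar XX)^k$, $k\ge 0$.
The involution does not depend on the choice of $(R_x,\bar R_x)$, so extremality plays no role here.
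We use the following properties.

\begin{itemize}
\item[(A1)] (\cite[Theorem 3.1]{DGG1}, \cite{GJ}.) The algebra $\bigoplus_{i,j\in\cC}A(1_i,1_j)$ is $\cF$. For $H\in\End(x)$ we have $[H]=\sum_zd(z)^{-1}\Tr(HP_z)\,z$, where $P_z$ is the isotypic projection of type $z$.

\item[(A2)] (\cite[Section 3]{GJ}.) Let $\tau$ be the functional on $A(\alpha,\alpha)$ which takes $\Tr$ of the component at the unit. Then $\tau(vv^*)>0$ for all $v\neq0$.

\item[(A3)] Let $m:i\to j$ be simple, and decompose $m\alpha\bar m=\bigoplus_t\beta_t$ into simple bimodules. Then there are $s_t\in A(\alpha,\beta_t)$, supported on $m$, with $\sum_ts_t^*s_t=1_\alpha$.
\end{itemize}
To see (A3), take $f=1_{m\alpha}\ot R_m$. Then $[f]^*[f]=[R_m^*\ot1_\alpha\ot R_m]=d(m)1_\alpha$, and the $s_t$ are the components of $d(m)^{-1/2}[f]$.

\begin{defn}
Put $A(0,\alpha)=\bigoplus_{i\in\cC}A(1_i,\alpha)$. The \emph{affine cone} $A^+\subset\cF$ consists of the finite sums of elements $v^*v$, with $v\in A(0,\alpha)$ and $\alpha$ in $\cC$.
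\end{defn}

By (A3), we get the same cone if $\alpha$ is allowed to range over all of $\hC$, or only over the simple objects of a single $\hC(l)$.

A unital $*$-representation $\pi$ of $\cF$ on a Hilbert space is \emph{admissible} if $\pi(h)\ge0$ for all $h\in A^+$.
These are exactly the zero levels of Hilbert affine modules, and a module generated by its zero level is determined by that level. They satisfy $\|\pi(x)\|\le d(x)$.
The supremum of the admissible norms is the restriction to $\cF$ of the universal $C^*$-norm $\|\cdot\|_u$ of the affine category \cite[Section 4]{GJ}. The completion of $\cF$ is denoted by $C_u(\cC)$.

Let $\varphi$ be a function on the simple objects of a tensor category, and define a functional on $\cF$ by $\omega_\varphi(x)=d(x)\varphi(x)$.
By \cite[Theorem 6.6]{GJ}, $\varphi$ is a \emph{cp-multiplier} in the sense of \cite{PV} if and only if $\omega_\varphi\ge0$ on $A^+$.
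In that case $|\varphi|\le\varphi(1)$. The constant function $1$ is a cp-multiplier.
The category has \emph{property (T)} if every net of cp-multipliers converging to $1$ pointwise converges uniformly. It has the \emph{Haagerup property} if some net of cp-multipliers vanishing at infinity converges to $1$ pointwise.
A standard invariant has one of these properties if $\cC(+)$ does. For extremal subfactors, this agrees with Popa's definitions \cite[Section 5]{PV}.

\section{Positive affine morphisms at zero level}\label{mt}

For $C>0$, let $\Sigma_C\subset\cF$ be the set of sums
\[
\sum_ka_k^*a_k\qquad\text{with } a_k\in\cF \text{ and } \sum_k\ \sum_{x\in\supp a_k}d(x)\le C.
\]
Let $\cF^+$ be the set of $h\in\cF$ which, for some $C$, are the coefficientwise limit of a sequence in $\Sigma_C$.
This is a convex cone.
If the weights are bounded, then $d(x)$ can be replaced by $1$ in the definition, so that $\cF^+$ is defined by the fusion rules alone.

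\begin{thm}\label{main}
For every $\cC$ we have $\cF^+\subset A^+$. If $\cC$ has bounded weights, then $\cF^+=A^+$.
In particular, if $N\subset M$ is a finite index subfactor with planar algebra $P$, and its principal graph has bounded weights, then
\[
(AP_{0,0},\,A^+)\cong(\cF_{N\subset M},\,\cF^+)
\]
as ordered $*$-algebras.
\end{thm}

\begin{rem}
The limits are needed. In $\Rep O(2)$, let $s$ be the determinant and $w_1,w_2,\dots$ the two-dimensional irreducible representations. Then $(w_n-w_{n+1})^2\to2(1+s-w_1)$. This limit is not a sum of squares, since it is negative on the character $s\mapsto1$, $w_n\mapsto2^n+2^{-n}$.

Some hypothesis on the weights is needed too. For the Temperley--Lieb--Jones category with $\delta\ge2$, the algebra $\cF$ is $\mathbb C[X]$ and the elements of $\Sigma_C$ have bounded degree. Hence $\cF^+$ consists of polynomials which are nonnegative on all of $\R$, whereas $\delta^2-X^2\in A^+$ by (A3).
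\end{rem}

\subsection{Bimodules at infinity}
Let $l$ be an object of $\hC$, and let $F\subset\Irr(l,l)$ be finite.
We call a simple bimodule $g:l\to k$ \emph{$F$-free} if no element of $F\setminus\{1_l\}$ is a summand of $\bar gg$.
By Frobenius reciprocity, if $g$ is $F$-free and $F$ contains the summands of $y'\bar y$, then
\begin{equation}\label{free}
\dim\Hom(gy,gy')=\dim\Hom(\bar gg,y'\bar y)=\dim\Hom(y,y').
\end{equation}
Thus, given finitely many distinct simple bimodules with target $l$, their products with $g$ are simple and distinct once $F$ is large.

\begin{lem}\label{limit}
Let $(w_n)$ be a family of simple bimodules $i\to k$ in $\cC$, and let $\cU$ be an ultrafilter on the index set. Suppose that $\ell(\bar w_nw_n)$ is bounded on a set belonging to $\cU$.
Then there is a pair $(l,y)$ as in {\rm(Q1)} such that $w_n\cong g_ny$ for $\cU$-almost all $n$. Moreover, for each finite $F$, almost all $g_n$ are $F$-free.
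\end{lem}

\begin{proof}
Let $a$ be the bimodule with multiplicities $N^z_a=\lim_{\cU}N^z_{\bar w_nw_n}$. It has finite length, is self-conjugate and contains $1_i$.
For almost all $n$ we have $\bar w_nw_n=a\oplus r_n$, and any given simple bimodule is absent from almost all $r_n$.
In particular, for almost all $n$, the bimodule $r_n$ has no summand in common with $aa$. Then $a$ is a sum of isotypic components and is closed under multiplication.

By (Q2), the resulting $Q$-system $l$ is the same for almost all $n$, and (Q1) gives $w_n\cong g_ny$ with $\bar yy\cong a$.
Writing $\bar g_ng_n=1_l\oplus r_n'$, we get $\bar yr_n'y\cong r_n$. Hence any given simple bimodule is absent from almost all $r'_n$.
\end{proof}

\begin{prop}\label{easy}
For every $\cC$, we have $\cF^+\subset A^+$.
\end{prop}

\begin{proof}
Let $h$ be the limit of $h_n=\sum_ka_{n,k}^*a_{n,k}\in\Sigma_C$, and fix a free ultrafilter $\cU$ on $\N$.
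After splitting the $a_{n,k}$, we may assume that each involves bimodules with a single target.
The sum of the squared moduli of all their coefficients equals the sum of the coefficients of the units in $h_n$, so it is bounded.
It therefore suffices to show that $\lim_\cU a_n^*a_n\in A^+$ when
\[
a_n=\sum_{s=1}^rc_{n,s}w_{n,s},\qquad\lim_\cU c_{n,s}=c_s,
\]
where the $w_{n,s}$ are simple, have dimension at most $C$, and have sources and a common target which do not depend on $n$.

Write $s\sim t$ if there is a bimodule $z$ with $w_{n,t}\prec w_{n,s}z$ for almost all $n$. This is an equivalence relation. If $s\not\sim t$, then $\bar w_{n,s}w_{n,t}\to0$ along $\cU$.

Let $S$ be an equivalence class and $s_0\in S$. Write $w_{n,s_0}\cong g_ny$ as in Lemma \ref{limit}, with $y$ having target $l$.
For $t\in S$ we have $w_{n,t}\prec g_nyz$ for some $z$. By \eqref{free}, there is a simple $y_t\prec yz$ with $w_{n,t}\cong g_ny_t$ for almost all $n$.
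Hence $\bar w_{n,s}w_{n,t}=\bar y_s(\bar g_ng_n)y_t\to\bar y_sy_t$ for $s,t\in S$.
Putting $b_S=\sum_{t\in S}c_ty_t\in A(0,1_l)$, we obtain $\lim_\cU a_n^*a_n=\sum_Sb_S^*b_S\in A^+$.
\end{proof}

\subsection{The structure of categories with bounded weights}\label{walk}
Fix an object $o$ of $\cC$ and put $I=\Irr(o,o)$. Let $\mu$ be a probability measure on $I$ with $\mu(\bar x)=\mu(x)$, whose support generates $\cC(o)$.
For each object $l$ of $\hC$, the formula
\[
p(y,y')=\sum_{x\in I}\mu(x)\frac{N_{yx}^{y'}\,d(y')}{d(y)d(x)}
\]
defines an irreducible Markov chain on $\Irr(o,l)$. It commutes with the action of $\Pic(l)$, and is reversible with respect to $d(y)^2$.
For $l=o$, let $p_k$ denote the $k$-step transition probabilities. Taking limits along a fixed free ultrafilter on $\N$, define
\[
\fm(f)=\lim_n\frac1n\sum_{k<n}\sum_{w\in I}p_k(1_o,w)f(w),\qquad f\in\ell^\infty(I).
\]
This mean is invariant under the Markov operator. We also regard it as a Radon probability measure on the space $\beta I$ of ultrafilters on $I$.

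We call an object $l$ of $\hC$ \emph{almost pointed} if $\Pic(l)$ has finitely many orbits on $\Irr(o,l)$.

\begin{thm}\label{structure}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cC$ has bounded weights.
\item[(b)] The lengths $\ell(\bar ww)$, $w\in I$, are bounded.
\item[(c)] $\fm(\{w\in I:\ell(\bar ww)\le L\})>0$ for some $L$.
\item[(d)] $\hC$ has an almost pointed object.
\item[(e)] $\cC(o)$ is Morita equivalent to a group extension of a unitary fusion category.
\end{enumerate}
\end{thm}

The proof is given after four lemmas.
For $y\in\Irr(o,l)$, let $U(y,F)$ be the set of $w\in I$ of the form $gy$ with $g$ an $F$-free bimodule.
Let $Z(y)\subset\beta I$ be the closed set of ultrafilters which contain every $U(y,F)$, and put
\[
\nu(y)=\fm(Z(y))=\inf_F\fm(U(y,F)).
\]
For $\lambda\in\Pic(l)$, the bimodule $g\lambda$ is $F$-free if and only if $g$ is $\lambda F\lambda^{-1}$-free. So $Z(y)$ and $\nu(y)$ depend only on the $\Pic(l)$-orbit $[y]$.

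\begin{lem}\label{stationary}
If $\nu(y)>0$ for some $y\in\Irr(o,l)$, then $l$ is almost pointed.
\end{lem}

\begin{proof}
We first claim that if $[y]\ne[y']$, then $U(y,F)$ and $U(y',F)$ are disjoint for large $F$.
Suppose that $gy\cong g'y'$, where $g$ and $g'$ are $F$-free. Then $g'\prec gt$ for one of the finitely many simple $t\prec y\bar y'$.
If $F$ is large, then $gt$ is simple, so $g'\cong gt$ and $\bar tt$ is contained in $\bar g'g'$. As $g'$ is $F$-free, this forces $t$ to be invertible. Now \eqref{free} gives $y\cong ty'$, which proves the claim.
Consequently $\sum_{[y]}\nu(y)\le1$.

Let $\bar p([y],[y'])=\sum_{y''\in[y']}p(y,y'')$ be the induced chain on the orbits.
Fix $y'$, a finite set $F$, a finite set $E\subset[y']$, and elements $y_1,\dots,y_r$ of distinct orbits.
For large $F'$, the sets $U(y_j,F')$ are disjoint. Also, if $g:l\to o$ is $F'$-free, then the bimodules $gy''$, $y''\in E$, are distinct elements of $U(y',F)$, and $p(gy_j,gy'')\ge p(y_j,y'')$.
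The invariance of $\fm$ therefore gives
\[
\fm(U(y',F))\ge\sum_j\nu(y_j)\sum_{y''\in E}p(y_j,y'').
\]
Hence $\nu(y')\ge\sum_{[y]}\nu(y)\bar p([y],[y'])$. Summing over $[y']$ shows that equality holds.

Thus the irreducible chain $\bar p$ has a nonzero finite invariant measure. It is then positive recurrent, and all its invariant measures are finite.
By reversibility, $[y]\mapsto d(y)^2/|\mathrm{Stab}(y)|$ is an invariant measure. It gives mass at least $1$ to each orbit, so there are finitely many orbits.
\end{proof}

\begin{lem}\label{torsion}
Let $\cH$ be a graded full tensor subcategory of $\hC(l)$, and let $x$ be a simple bimodule with target $l$ and $x\bar x\in\cH$. Then the degrees of the summands of $x\bar x$ form a finite group.
\end{lem}

\begin{proof}
We have $t\prec x\bar x$ if and only if $x\prec tx$. If $x\prec tx$ and $x\prec t'x$, then $x\prec tt'x$, so $x\prec t''x$ for some simple $t''\prec tt'$.
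The degrees thus form a nonempty finite set which is closed under multiplication.
\end{proof}

The next two lemmas adapt Schur's transfer argument for groups whose center has finite index. The averaging is of the kind used to prove Ocneanu rigidity \cite{ENO}.

\begin{lem}\label{transfer}
Let $\cH$ be a tensor category and $\Pi\cong\Z^r$ a group of classes of invertible objects. Suppose that $\Pi$ is central in the fusion algebra and has finitely many orbits on the simple objects.
Then every homomorphism $f:\Pi\to\R$ extends to a grading of $\cH$ by $\R$.
\end{lem}

\begin{proof}
Stabilizers are finite, so $\Pi$ acts freely. Choose a real function $\rho$ on the simple objects with $\rho(\lambda x)=f(\lambda)+\rho(x)$ for $\lambda\in\Pi$.
Let $D$ be the sum of $d(x)^2$ over a set of orbit representatives. For simple $y$, put
\[
\kappa_y(x,x')=\frac{d(x)d(x')N_{xy}^{x'}}{d(y)},\qquad
\deg y=\frac1D\sum_{(x,x')\bmod\Pi}\kappa_y(x,x')\,\big(\rho(x')-\rho(x)\big).
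\]
The sum is finite, and $\deg\lambda=f(\lambda)$ for $\lambda\in\Pi$ because $x\lambda\cong\lambda x$.

Let $u,y,z$ be simple with $u\prec yz$, and fix a unit vector $V\in\Hom(u,yz)$. Define
\[
\kappa(x,x',x'')=d(x)d(x')d(x'')\sum_{b_1,b_2,b_3}\big|\big\langle(b_1\ot1_z)b_2,\,(1_x\ot V)b_3\big\rangle\big|^2,
\]
where $b_1,b_2,b_3$ run over orthonormal bases of $\Hom(x',xy)$, $\Hom(x'',x'z)$ and $\Hom(x'',xu)$. This function is invariant under the diagonal action of $\Pi$.

By \eqref{onb}, the vectors $d(x')^{1/2}(b_1\ot1_z)b_2$ form an orthonormal basis of $\Hom(x'',xyz)$, and $(1_x\ot V)b_3$ has squared norm $1/d(u)$. Hence $\sum_{x'}\kappa(x,x',x'')=\kappa_u(x,x'')$.
The inner product in the definition of $\kappa$ is the value of a tetrahedral diagram on the sphere, in which $x,x',x''$ bound the face opposite to $V$.
We can pair its four vertices in two other ways: $b_2,b_3$ against $b_1,V$, or $b_1,b_3$ against $b_2,V$. The same computation then gives
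\[
\sum_{x''}\kappa(x,x',x'')=\kappa_y(x,x'),\qquad\sum_x\kappa(x,x',x'')=\kappa_z(x',x'').
\]
Now sum the identity $\rho(x'')-\rho(x)=(\rho(x')-\rho(x))+(\rho(x'')-\rho(x'))$ against $\kappa$, over the triples modulo $\Pi$. The result is $\deg u=\deg y+\deg z$.
\end{proof}

\begin{lem}\label{schur}
If $l$ is almost pointed, then $\cG=\hC(l)$ is a $\Lambda$-extension of a fusion category for some group $\Lambda$. The homomorphism $\deg:\Pic(l)\to\Lambda$ has finite kernel, and its image has finite index.
\end{lem}

\begin{proof}
Fix $y_0\in\Irr(o,l)$. Every simple object of $\cG$ is a summand of some $y\bar y_0$ with $y\in\Irr(o,l)$. So $\Pic(l)$ has finitely many orbits on $\Irr(l,l)$.
Let $S$ be the set of simple summands of the objects $\bar xx$, $x\in\Irr(l,l)$. Since $\bar xx$ depends only on the orbit of $x$, the set $S$ is finite. It is also invariant under conjugation by $\Pic(l)$.

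Let $\cH$ be the tensor subcategory generated by $S$. This is the adjoint subcategory, that is, the neutral component of the universal grading of $\cG$ \cite[Section 3]{GN}.
It suffices to prove that $\cH$ is a fusion category. The assertions on $\deg$ then follow from the finiteness of $\cH$ and of the number of orbits.

Let $\Pi_0$ consist of the elements of $\Pic(l)$ which lie in $\cH$. If $x$ and $\lambda x$ lie in $\cH$, then so does $\lambda\prec\lambda x\bar x$. Hence $\Pi_0$ has finitely many orbits on the simple objects of $\cH$.
These objects form a connected locally finite graph under right multiplication by $S$, and $\Pi_0$ acts on this graph with finite stabilizers. So $\Pi_0$ is finitely generated.

Each simple object of $\cH$ is a summand of a product of elements of $S$, so it has finitely many conjugates under $\Pi_0$.
Consider the elements of $\Pi_0$ which commute with a finite generating set of $\Pi_0$ and with a set of orbit representatives. They form a subgroup of finite index, which is central in the fusion algebra of $\cH$.
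This subgroup is finitely generated and abelian, so it contains some $\Pi\cong\Z^r$ with finite index.

If $r>0$, Lemma \ref{transfer} gives a nonzero grading of $\cH$ by $\R$. But by Lemma \ref{torsion}, any such grading vanishes on $S$, and hence on $\cH$. So $r=0$, and $\cH$ has finitely many simple objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear.
Assume (c). By Lemma \ref{limit}, countably many sets $Z(y)$ cover a subset of $\beta I$ of positive measure. So some $\nu(y)$ is positive, and Lemma \ref{stationary} gives (d).
Lemma \ref{schur} gives (d)$\Rightarrow$(e).
Finally, let $x$ be simple in a group extension of a fusion category $\cG_e$. Then $\bar xx\in\cG_e$ and $N_{\bar xx}^z=N_{xz}^x\le d(z)$. So $d(x)^2\le\sum_{\deg z=e}d(z)^2$, and (a) follows by Remark \ref{bdd}.
\end{proof}

Condition (b) shows that having bounded weights is a property of the fusion rules. It holds, for example, for the representation category of a second countable compact quantum group whose irreducible representations have bounded degree.

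\subsection{Proof of Theorem \ref{main}}
In view of Proposition \ref{easy}, we assume that $\cC$ has bounded weights and prove that $A^+\subset\cF^+$.
By Theorem \ref{structure}, some $\cG=\hC(l)$ is a $\Lambda$-extension of a fusion category.
It suffices to show that $v^*v\in\cF^+$ when $\alpha\in\cG$ is simple and $v\in A(0,\alpha)$.
We will insert, between $v^*$ and $v$, sums of elements $uu^*$ which factor through level zero and converge to a local unit for $v$.

\smallskip
\noindent\emph{A graded algebra.}
Let $H$ be the centralizer of $\deg\alpha$ in $\Lambda$. Put $B=\bigoplus A(\beta,\beta')$, where $\beta,\beta'$ run over the simple objects of the same degree as $\alpha$.
This is a unital $*$-algebra. It is graded by the degree of the support, $B=\bigoplus_{h\in H}B_h$, and each $B_h$ is finite dimensional. For $E\subset H$, write $B_E=\bigoplus_{h\in E}B_h$.
Apply (A3) with a simple $m$ of degree $h^{-1}$. This gives elements $b_{h,j}\in B_h$, each supported on one simple object, with
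\begin{equation}\label{unit}
\sum_jb_{h,j}b_{h,j}^*=1.
\end{equation}
As $d$ is bounded on $\cG$, their number is bounded independently of $h$.

Write $v=\sum_xv_x$, with $v_x$ supported on the simple bimodule $x$, and put $q=\sum_xv_xv_x^*\in B$.
Let $T\subset H$ be the finite set of degrees occurring in $q$. By Lemma \ref{torsion}, its elements have finite order.
Let $T_0$ consist of the elements of $T$ whose conjugacy class in $H$ is finite.
By Dietzmann's lemma \cite[14.5.7]{Rob}, a finite conjugation invariant set of torsion elements generates a finite group. So the conjugates of $T_0$ generate a finite normal subgroup $K$ of $H$, and $T\cap K=T_0$.
Decompose $q=q_0+q_1$, with $q_0\in B_K$ and $q_1\in B_{T\setminus T_0}$.
By (A2), $B_K$ is a finite dimensional $C^*$-algebra.

\smallskip
\noindent\emph{A local unit.}
Let $J$ be the span of the elements $b\,q_0\,b'^*$, where $b,b'\in B_{hK}$ and $h\in H$. It is an ideal of $B_K$ containing $q_0$, and $B_hJB_h^*\subset J$ for all $h$. Let $z$ be the unit of $J$. We claim that
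\begin{enumerate}
\item[(i)] $zv=v$;
\item[(ii)] $z$ is central in $B$;
\item[(iii)] $z=\sum_kc_kq_0c_k^*$ for finitely many $c_k$, each lying in some $B_{hK}$.
\end{enumerate}

For (i), we have $\tau((1-z)q(1-z))=\tau((1-z)q_0(1-z))=0$. By (A2), it follows that $(1-z)v_x=0$ for all $x$.

For (ii), let $b\in B_h$. By \eqref{unit}, $zb=\sum_jb_{h,j}(b_{h,j}^*zb)$. The terms in parentheses lie in $J$, so $zb=zbz$. The same argument for $b^*$ gives $bz=zbz$.

For (iii), let $b\in B_{hK}$. For every $c\in B_K$ we have $\tau(cbq_0b^*c^*)=\tau(cbqb^*c^*)\ge0$. So $bq_0b^*$ is a positive element of $B_K$. By polarization, such elements span $J$. Some finite sum $t$ of them is therefore invertible in $J$, and $z=t^{-1/2}\,t\,t^{-1/2}$ has the required form.

\smallskip
\noindent\emph{Moving the error to infinity.}
By (iii), $\sum_kc_kqc_k^*=z+r$, where $r=\sum_kc_kq_1c_k^*$.
The elements of $H$ with finite conjugacy class form a normal subgroup containing $K$. So each of the finitely many degrees $s$ occurring in $r$ has an infinite conjugacy class.
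For a finite set $E\subset H$, the elements $h$ with $hsh^{-1}\in E$ for one of these $s$ thus form a finite union of cosets of subgroups of infinite index. By B.~H.~Neumann's lemma \cite{BN}, such a union is not all of $H$.
Hence there are $h_n\in H$ such that each $h_nsh_n^{-1}$ leaves every finite set.

Put $u_{n,j,k,x}=b_{h_n,j}\,c_k\,v_x$. By (ii) and \eqref{unit},
\[
\sum_{j,k,x}u_{n,j,k,x}u_{n,j,k,x}^*=z+r_n,
\]
where the degrees occurring in $r_n$ leave every finite set.
The elements $a_{n,j,k,x}=u_{n,j,k,x}^*v$ belong to $\cF$, and (i) gives
\begin{equation}\label{approx}
\sum_{j,k,x}a_{n,j,k,x}^*a_{n,j,k,x}=v^*v+v^*r_nv.
\end{equation}
A simple bimodule $w$ can occur in $v^*r_nv$ only if the support of $r_n$ contains a summand of $xw\bar x'$ for some $x,x'\in\supp v$. So $v^*r_nv\to0$ coefficientwise.

Finally, the number of indices $(j,k,x)$ is bounded in $n$. Each $a_{n,j,k,x}$ is supported on the summands of a bounded number of products of four simple bimodules, all of bounded dimension. So the sums \eqref{approx} lie in a single $\Sigma_C$, and $v^*v\in\cF^+$. \qed

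\section{Affine modules generated in weight zero}\label{modules}

Theorem \ref{main} and Theorem \ref{structure}(b) immediately give the following.

\begin{cor}\label{cormod}
Let $\cC$ have bounded weights. A unital $*$-representation of $\cF$ on a Hilbert space is the zero level of a Hilbert affine module if and only if it is positive on $\cF^+$.
If $\cC'$ has the same fusion rules as $\cC$, then the identification $\cF(\cC)=\cF(\cC')$ matches the Hilbert affine modules generated in weight zero, and extends to an isomorphism $C_u(\cC)\cong C_u(\cC')$.
\end{cor}

The next proposition holds with no assumption on the weights. The argument is of a kind familiar from the theory of Fell bundles.

\begin{prop}\label{graded}
Let $\cG$ be a $\Lambda$-extension of a tensor category $\cG_e$. A unital $*$-representation $\pi$ of $\cF(\cG)$ is admissible if and only if its restriction to $\cF(\cG_e)$ is admissible.
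\end{prop}

\begin{proof}
Only the `if' part needs proof. Let $\alpha$ be simple and $0\neq v\in A(1,\alpha)$, so that $\deg\alpha=e$. Write $v=\sum_gv_g$ according to the degree of the support.

Applying (A3) with $m$ of degree $g^{-1}$, we see that $v_g^*v_g$ lies in the affine cone of $\cG_e$. Hence a cp-multiplier of $\cG_e$, extended by zero, is a cp-multiplier of $\cG$. So the universal norm of $\cG_e$ is dominated by the universal norm $\|\cdot\|_u$ of $\cG$.
For homogeneous $t\in\cF(\cG)$ we have $t^*t\in\cF(\cG_e)$, and therefore
\begin{equation}\label{homog}
\|\pi(t)\|=\|\pi(t^*t)\|^{1/2}\le\|t\|_u.
\end{equation}

Put $q=\sum_gv_gv_g^*$, which has degree $e$.
By approximating $(s+1/n)^{-1/2}$, choose real polynomials $f_n$ such that $s(1-sf_n(s)^2)^2\to0$ uniformly on $[0,\|q\|_u]$.
Let $k_n=1-qf_n(q)^2$. Then $\|k_nv_g\|_u^2\le\|k_nqk_n\|_u\to0$, and
\[
v^*v=\sum_g\big(v_g^*f_n(q)v\big)^*\big(v_g^*f_n(q)v\big)+\sum_{g,h}v_g^*k_nv_h.
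\]
The first sum is a sum of squares in $\cF(\cG)$. The terms of the second are homogeneous, so their images under $\pi$ tend to $0$ by \eqref{homog}. Thus $\pi(v^*v)\ge0$.
\end{proof}

Call a tensor category $\cG$ \emph{fusion determined} if the following holds: every bijection from its simple objects to those of another tensor category, which preserves the fusion rules and the dimensions, also preserves the admissible representations.
Such a bijection then preserves $C_u$, property (T) and the Haagerup property.

\begin{thm}\label{class}
The class of fusion determined tensor categories contains those with bounded weights and the amenable ones. It is closed under group extensions and under increasing unions of full tensor subcategories.
\end{thm}

\begin{proof}
Bounded weights are covered by Corollary \ref{cormod}. The amenable case is \cite[Proposition 5.3]{PV}, since amenability depends only on the fusion rules and the dimensions.
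A bijection preserving the fusion rules transports gradings and full tensor subcategories. So group extensions are covered by Proposition \ref{graded}.
An affine morphism involves finitely many simple objects. Hence a representation of an increasing union is admissible if and only if all its restrictions are.
\end{proof}

For example, the crossed product $\Rep(K)\rtimes\Lambda$ is fusion determined for every action of a countable group $\Lambda$ on a second countable compact group $K$.

\section{Property (T) and the weighted principal graph}\label{propT}

Let $\cC$ come from a subfactor with weighted principal graph $\Gamma$.
In Section \ref{walk}, take $o=+$, $Y=X\bar X$ and $\mu(x)=N_Y^xd(x)/d(Y)$.
The set $I$ of even vertices, the multiplicities $N_{wY}^{w'}$, the chain $p$ and the mean $\fm$ then depend only on $\Gamma$. So do the numbers
\[
\theta_n=\sum_{w\in I}p_n(1_+,w)\,d(w)^{-2}.
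\]
We say that the weights \emph{grow subexponentially} if the largest weight within distance $n$ of the root is $e^{o(n)}$. In that case $\theta_n^{1/n}\to1$.

\begin{thm}\label{T}
Let $\Gamma$ be a weighted principal graph whose weights grow subexponentially or, more generally, satisfy $\limsup_n\theta_n^{1/n}=1$.
\begin{enumerate}
\item If the weights are unbounded, then no standard invariant with graph $\Gamma$ has property {\rm(T)}.
\item If the weights are bounded, there is a locally compact group $G$ with the following property. A standard invariant with graph $\Gamma$ has property {\rm(T)} (resp., the Haagerup property) if and only if $G$ does.
\end{enumerate}
In particular, either all standard invariants with graph $\Gamma$ have property {\rm(T)}, or none has.
\end{thm}

\subsection{A multiplier determined by the weights}
For an irreducible character $\chi$ of a compact group, Frobenius' formula says that the average of $\chi(ghg^{-1}h^{-1})$ is $1/\chi(1)$. The following is a categorical version of the positivity which this formula implies.

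\begin{prop}\label{torus}
On every rigid $C^*$-tensor category, $\varphi(z)=d(z)^{-2}$ is a cp-multiplier.
\end{prop}

\begin{proof}
Let $v\in A(1,\alpha)$. Write $v=[f_0]$ with $f_0\in\Hom(x,\alpha x)$, where $x$ need not be simple.
For $f,g\in\Hom(x,\gamma x)$ and $f'\in\Hom(x,\gamma'x)$, define
\begin{align*}
H(f,g)&=(f^\#\ot1_x)(1_{\bar x}\ot g)\in\End(\bar xx),&
f\star f'&=(1_{\gamma'}\ot f)f'\in\Hom(x,\gamma'\gamma x),\\
t(f)&=(1_\gamma\ot\bar R_x^*)(f\ot1_{\bar x})\bar R_x\in\Hom(1,\gamma),&
f^\circ&=(1_{\bar\gamma}\ot f^*)(R_\gamma\ot1_x)\in\Hom(x,\bar\gamma x).
\end{align*}
The diagram of $H(f,g)$ consists of two vertical strings joined by a rung labelled $\gamma$, with $g$ on the right and the mirror image of $f$ on the left. Isotopy on the sphere gives
\begin{equation}\label{ladder}
\begin{gathered}
H(f,g)H(f',g')=H(f\star f',g\star g'),\qquad H(f,g)^*=H(f^\circ,g^\circ),\\
\Tr H(f,g)=\langle t(g),t(f)\rangle.
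\end{gathered}
\end{equation}

By definition, $v^*v=[H(f_0,f_0)]$. So (A1) gives $\omega_\varphi(v^*v)=\sum_zd(z)^{-2}\Tr(H(f_0,f_0)P_z)$.
If $b$ and $c$ run over an orthonormal basis of $\End(\bar xx)$, then
\[
\sum_{b,c}b\,c\,b^*c^*=\sum_zd(z)^{-2}P_z.
\]
Indeed, the left side does not depend on the basis, and the identity is immediate for the rescaled matrix units $d(z)^{-1/2}e^z_{ij}$.

Now choose a different basis. For each simple $s$, let $\mathcal B_s$ be an orthonormal basis of $\Hom(x,sx)$.
Apply \eqref{onb} to $\End(x\bar x)$ and rotate. We find that the elements $d(s)^{1/2}H(f,g)$, with $f,g\in\mathcal B_s$, form an orthonormal basis of $\End(\bar xx)$.
By \eqref{ladder}, the sums over the left and the right labels separate, and we obtain
\[
\omega_\varphi(v^*v)=\sum_{b,c}\Tr\big(H(f_0,f_0)\,bcb^*c^*\big)
=\sum_{s,s'}d(s)d(s')\,\Big\|\sum_{f\in\mathcal B_s,\ f'\in\mathcal B_{s'}}t\big(f_0\star f\star f'\star f^\circ\star f'^\circ\big)\Big\|^2 .
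\]
This is nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{T}}
We first pass from the category to a discrete group. The Morita invariance used here is known more generally, see \cite{NY1,AV}. For bounded weights the argument is short, and we include it.

\begin{lem}\label{togroup}
If $l$ is almost pointed, then $\cC(o)$ has property {\rm(T)} (resp., the Haagerup property) if and only if the group $\Pic(l)$ has it.
\end{lem}

\begin{proof}
By Theorem \ref{structure}, the weights are bounded. Let $\cG$ and $\Lambda$ be as in Lemma \ref{schur}. For groups, both properties are unaffected by finite kernels and by passing to subgroups of finite index. So we may replace $\Pic(l)$ by $\Lambda$, whose cp-multipliers are the positive definite functions.

Call a map $\varphi\mapsto\varphi'$ between the cp-multipliers of two categories an \emph{averaging} if $\varphi'(x)=\sum_zc(x,z)\varphi(z)$ for a stochastic matrix $c$ with two properties: its nonzero entries are bounded below, and each column has finite nonempty support.
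An averaging preserves pointwise convergence to $1$ and vanishing at infinity. So the Haagerup property passes from its source to its target.
If $\varphi_n\to1$ pointwise and $\varphi_n'\to1$ uniformly, then $\varphi_n\to1$ uniformly, because $|\varphi_n|\le\varphi_n(1)\to1$. So property (T) passes from its target to its source.
It remains to construct averagings in both directions.

Let $m:k\to k'$ be a simple bimodule in $\hC$. For a cp-multiplier $\varphi$ of $\hC(k)$, put
\[
\varphi'(x)=\frac{\omega_\varphi(\bar mxm)}{d(m)^2d(x)},\qquad x\in\Irr(k',k').
\]
This is a cp-multiplier, since $\bar m(v^*v)m=(vm)^*(vm)$. The map is an averaging, since the weights are bounded. This connects $\cC(o)$ and $\cG$ in both directions.

For $g\in\Lambda$, let $r_g=D^{-1}\sum_{\deg x=g}d(x)x$, where $D=\sum_{\deg x=e}d(x)^2$.
Frobenius reciprocity gives $xr_h=d(x)r_{gh}$ when $\deg x=g$. Hence $d(r_g)=1$ and $r_g^*r_h=r_{g^{-1}h}$. So $\varphi'(g)=\omega_\varphi(r_g)$ is an averaging from $\cG$ to $\Lambda$.

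Conversely, let $\psi$ be positive definite on $\Lambda$, and let $v=\sum_gv_g\in A(1,\alpha)$. Then
\[
\omega_{\psi\circ\deg}(v^*v)=\sum_{g,h}\psi(g^{-1}h)\,\omega_1(v_g^*v_h).
\]
This is nonnegative, being the sum of the entries of a Schur product of two positive matrices. So $\psi\mapsto\psi\circ\deg$ is an averaging from $\Lambda$ to $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
(1) Let $(\pi,\xi)$ be the admissible GNS representation of $\cF(\cC(+))$ given by Proposition \ref{torus}, and put $T=\pi(Y)/d(Y)$.
Since $Y=X\bar X$ lies in the affine cone, we have $0\le T\le1$. Also $\langle T^n\xi,\xi\rangle=\theta_n$.
Let $\sigma$ be the spectral measure of $T$ at $\xi$. The hypothesis $\limsup\theta_n^{1/n}=1$ says that $1\in\supp\sigma$.

Moreover, $\sigma(\{1\})=\lim\theta_n=\fm(d^{-2})$. If this number were positive, then some set $\{w:d(w)\le C\}$ would have positive mean, and the weights would be bounded by Theorem \ref{structure}. Hence $\sigma(\{1\})=0$.

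Let $\xi_k$ be the normalized spectral projection of $\xi$ onto $[1-1/k,1]$, and put $\varphi_k(x)=\langle\pi(x)\xi_k,\xi_k\rangle/d(x)$. These are cp-multipliers with $|\varphi_k|\le1$, and
\begin{equation}\label{mean}
\sum_wp_n(1_+,w)\varphi_k(w)=\langle T^n\xi_k,\xi_k\rangle.
\end{equation}
For fixed $n$, the right side tends to $1$ as $k\to\infty$. So $\varphi_k\to1$ pointwise.
For fixed $k$, it tends to $0$ as $n\to\infty$, because $\sigma$ has no atom at $1$. By \eqref{mean}, the convergence $\varphi_k\to1$ is therefore not uniform, and property (T) fails.

\smallskip
(2) Fix one subfactor with graph $\Gamma$, with category $\cC$.
For an object $l$ of $\hC$, let $\Gamma_l$ be the graph with vertex set $\Irr(+,l)$ and edge multiplicities $N_{yY}^{y'}$. It is connected and locally finite, and $\Gamma_+$ depends only on $\Gamma$.
By Lemma \ref{limit}, countably many sets $Z(y)$ cover $\beta I$. Choose $(l,y)$ with $\nu(y)>0$. Let $G$ be the locally compact group of all permutations of the vertices of $\Gamma_l$ which preserve the multiplicities.

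Now let $\cC'$ come from any subfactor with graph $\Gamma$. It has the same $I$ and the same $\fm$, and we mark its other data with primes.
Countably many sets $Z'(y')$ also cover $\beta I$. So there is a pair $(l',y')$ with $\fm(Z(y)\cap Z'(y'))>0$. By Lemma \ref{stationary}, $l'$ is almost pointed.

Fix a radius $r$. By \eqref{free}, if $F$ is large and $w=gy\in U(y,F)$, then multiplication by $g$ is an isomorphism from the $r$-ball about $y$ in $\Gamma_l$ onto the $r$-ball about $w$ in $\Gamma_+$. The same holds for $\cC'$.
The sets $U(y,F)$ and $U'(y',F')$ belong to a common ultrafilter, so they intersect. Hence the $r$-balls about $y$ in $\Gamma_l$ and about $y'$ in $\Gamma'_{l'}$ are isomorphic as rooted graphs.
As $r$ is arbitrary, K\"onig's lemma gives $\Gamma'_{l'}\cong\Gamma_l$.

Thus $\Pic(l')$ acts on $\Gamma_l$ with finite stabilizers and finitely many orbits. Modulo a finite kernel, it is therefore a cocompact lattice in $G$.
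A lattice has property (T) if and only if the ambient group does \cite[Theorem 1.7.1]{BHV}, and likewise for the Haagerup property \cite[Section 6.1]{CCJJV}. Lemma \ref{togroup}, applied to $\cC'$, completes the proof.
\end{proof}

Theorem \ref{T}(1), Theorem \ref{structure}, and Lemmas \ref{schur} and \ref{togroup} give a dichotomy valid for all subfactors.

\begin{cor}
Suppose that the standard invariant of a finite index subfactor has property {\rm(T)}. Then exactly one of the following holds.
\begin{enumerate}
\item Its bimodule category is Morita equivalent to a $\Lambda$-extension of a unitary fusion category, where $\Lambda$ is a discrete group with property {\rm(T)}.
\item The numbers $\theta_n$ decay exponentially. In particular, the weights of the principal graph grow exponentially.
\end{enumerate}
\end{cor}

Both cases occur. The examples of \cite{BP} are of the first kind, and the $SU_q(3)$ subfactors of \cite{PV} are of the second.

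\vspace{3mm}
\begin{center}
{\bf Some questions.}
\end{center}

We have not been able to decide Popa's question in full. By Theorem \ref{T}, a counterexample must have exponentially growing weights.
In that range Lemma \ref{limit} does not apply, since the limiting $Q$-systems can be infinite. The limiting graphs can also lose property (T): far from the walls, the graph of $SU_q(3)$ looks like a Cayley graph of $\Z^2$.

The expectation of Popa and Vaes, that some tensor category is not fusion determined, also remains open. An example must lie outside the class generated in Theorem \ref{class}. It would be interesting to know whether the categories attached to totally disconnected groups in \cite{AV} are all fusion determined.

\end{document}
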